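\documentclass{article}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}

\title{The exact modulus of continuity of the directed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{DOV} showed that the directed geodesic moves by at most a multiple of $h^{2/3}\log^{1/3}(1/h)$ in time $h$. \cite{DSV} asked for a proof that this bound, and the corresponding bound for the weight function, are sharp. We solve both problems and find the constants: the exact modulus of the geodesic is $(2h^2\log(1/h))^{1/3}$. We also prove laws of the iterated logarithm and compute the Hausdorff dimension of the fast times.
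\end{abstract}

\section{Introduction}

Let $\gamma:[0,1]\to\R$ be the geodesic from $(0,0)$ to $(0,1)$ in the directed landscape $\cL$, and let $W(t)=\cL(0,0;\gamma(t),t)$ be its weight function. Our first theorem is the analogue for $\gamma$ and $W$ of L\'evy's modulus of continuity. It settles Problems 1 and 2 of \cite{DSV}, which ask whether the two normalizations below have the right order.

\begin{thm}\label{modulus}
Almost surely,
\begin{align*}
\lim_{h\downarrow0}\ \sup_{0\le t\le 1-h}\frac{|\gamma(t+h)-\gamma(t)|}{h^{2/3}\log^{1/3}(1/h)}&=2^{1/3},\\
\lim_{h\downarrow0}\ \sup_{0\le t\le 1-h}\frac{|W(t+h)-W(t)|}{h^{1/3}\log^{2/3}(1/h)}&=\frac{(9+6\sqrt3)^{1/3}}2 .
\end{align*}
Without the absolute value, the second limit is $(3/4)^{2/3}$.
\end{thm}

We also describe what happens at a fixed time, and at the exceptional times where the geodesic is fastest.

\begin{thm}\label{lil}
For fixed $t\in[0,1)$, almost surely,
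\begin{align*}
\limsup_{h\downarrow0}\frac{|\gamma(t+h)-\gamma(t)|}{h^{2/3}(\log\log(1/h))^{1/3}}&=
\begin{cases}2^{1/3},&t>0,\\ 3/2,&t=0,\end{cases}\\
\limsup_{h\downarrow0}\frac{|W(t+h)-W(t)|}{h^{1/3}(\log\log(1/h))^{2/3}}&=
\begin{cases}\frac12(9+6\sqrt3)^{1/3},&t>0,\\ \frac12(36+27\sqrt2)^{1/3},&t=0.\end{cases}
\end{align*}
\end{thm}

\begin{thm}\label{fast}
For $0\le\alpha<2^{1/3}$, almost surely,
\[
\dim_H\Big\{t\in[0,1):\limsup_{h\downarrow0}\frac{|\gamma(t+h)-\gamma(t)|}{h^{2/3}\log^{1/3}(1/h)}\ge\alpha\Big\}=1-\frac{\alpha^3}2 .
\]
\end{thm}

The two constants for $W$ in Theorem \ref{modulus} are about $1.34$ and $0.83$. So although the geodesic maximizes weight, its largest losses of weight exceed its largest gains. The losses occur when it moves quickly sideways.

The bound $O(h^{2/3}\log^{1/3}(1/h))$ for $\gamma$ is due to \cite{DOV}. \cite{HS} had proved its analogue for Poissonian last passage percolation, with a matching lower bound when one maximizes over all short geodesics instead of the segments of a single one. \cite{DSV} found the local limit of the geodesic, proved tail bounds for its increments with unspecified constants, and showed that $\gamma$ is not H\"older-$2/3$ and $W$ is not H\"older-$1/3$. Recently \cite{TS} used large deviations to show that the small-scale laws at the starting point and at an interior point differ, and deduced that the geodesics seen from these points have singular laws. Theorem \ref{lil} gives an explicit event that separates them.

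Sharp constants are known for the position of the geodesic at one time. See \cite{AB} and \cite{DDV} for the midpoint, and \cite{Spivak} for a general time. Our method starts from Spivak's. He drops all the constraints that make a curve a geodesic except those forbidding shortcuts from the origin, finds an optimizer made of straight lines and a square-root arc, and checks afterwards that it has no other shortcuts. For an interior increment we keep the shortcuts from its two ends. The same kind of curve then appears on both sides of the increment.

A directed metric is a continuous function $e(x,s;y,t)$, defined for $s<t$, such that $e(p;q)+e(q;q')\le e(p;q')$. We set $e(p;p)=0$. The directed landscape is a random directed metric. It is independent on disjoint time intervals, it satisfies the composition law
\[
\cL(x,s;y,t)=\max_z\big(\cL(x,s;z,v)+\cL(z,v;y,t)\big),\qquad s<v<t,
\]
and every pair of points at different times is joined by a geodesic. Its law is invariant under translations, reflections, and the scaling of length, space and time by $h^{1/3},h^{2/3},h$. With $d(x,s;y,t)=-(y-x)^2/(t-s)$, the law of $\cL-d$ is invariant under shears. See \cite{DOV} for these facts.

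Theorem 1.1 of \cite{DDV} states that $r^{-2}\cL(rx,s;ry,t)$ satisfies a large deviation principle as $r\to\infty$, with speed $r^3$ and a good rate function $I$, for uniform convergence on bounded sets. The metrics of finite rate are obtained as follows. Plant densities $\rho_i(t)\,dt$ on countably many internally disjoint graphs of $H^1$ paths, and call the resulting measure $\mu$. Give a path $\pi\in H^1$ the length
\[
|\pi|_e=\mu(\operatorname{graph}\pi)-\int\pi'^2,
\]
and let $e(p;q)$ be the supremum of the lengths of paths from $p$ to $q$. Then $I(e)=\frac43\sum_i\int\rho_i^{3/2}$. The length of a path is recovered from $e$ as an infimum over partitions. By H\"older's inequality, a metric of finite rate satisfies
\begin{equation}\label{holder}
0\le e(x,0;y,1)+(y-x)^2\le\big(\tfrac34I(e)\big)^{2/3}.
\end{equation}

The three theorems follow from results on the joint increment
\[
Z_r(t,h)=\Big(\frac{\gamma(t+h)-\gamma(t)}{rh^{2/3}},\ \frac{W(t+h)-W(t)}{r^2h^{1/3}}\Big).
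\]
Throughout, $k$ is the number of free ends of the increment: $k=2$ if $t>0$ and $k=1$ if $t=0$. Define
\begin{equation}\label{rate}
I_k(x,w)=\frac43p^3+\frac k3(|x|-p)_+^2(|x|+2p),\qquad p=\sqrt{x^2+w},
\end{equation}
with $I_k=\infty$ if $x^2+w<0$. We have $I_k(ux,u^2w)=u^3I_k(x,w)$ for $u>0$. The set $K_k=\{I_k\le1\}$ is compact and is the closure of $\{I_k<1\}$.

\begin{thm}\label{ldp}
Fix $t\in[0,1)$. As $r\to\infty$ with $0<h\le r^{-6}$, the vector $Z_r(t,h)$ satisfies a large deviation principle with speed $r^3$ and rate function $I_k$.
\end{thm}

\begin{thm}\label{sets}
Write $Z(t,h)$ for $Z_r(t,h)$ with $r^3=\log(1/h)$, and $Z^*(t,h)$ for $Z_r(t,h)$ with $r^3=\log\log(1/h)$.
\begin{enumerate}
\item[(a)] Almost surely, for every nondegenerate interval $J\subset[0,1]$, the set $\{Z(t,h):[t,t+h]\subset J\}$ converges to $K_2$ in Hausdorff distance as $h\downarrow0$.
\item[(b)] For fixed $t\in[0,1)$, the set of limit points of $Z^*(t,h)$ as $h\downarrow 0$ is almost surely $K_k$, and $Z^*(t,h)$ stays bounded.
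\item[(c)] If $F\subset\R^2$ is closed and $\inf_FI_2<1$, the set of $t$ for which $Z(t,h)$ has a limit point in $F$ almost surely has Hausdorff dimension $1-\inf_FI_2$.
\end{enumerate}
\end{thm}

Sections \ref{s:relaxed} and \ref{s:full} solve the variational problem behind \eqref{rate}. The large deviation principle for $\cL$ does not apply directly to an increment, because the geodesic chooses its position among about $h^{-2/3}$ boxes using the whole landscape. Section \ref{s:prob} deals with this, and with the dependence between different increments. Section \ref{s:proofs} completes the proofs.

\section{A relaxed problem}\label{s:relaxed}

Rescale so that the increment runs from $(0,0)$ to $(x,1)$ and has length $w$. The rest of the landscape enters through two functions: $g_1(y)$, the best length up to $(y,0)$, and $g_2(y)$, the best length onward from $(y,1)$. These are locally Brownian with variance $2$, so a profile $g$ should cost $\frac14\int g'^2$. We keep only the competing paths that share an endpoint with the increment.

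\begin{prob}\label{relaxed}
Given $k\in\{1,2\}$ and $(x,w)\in\R^2$, let $Q$ be the closed interval between $0$ and $x$. Minimize
\[
I(e)+\frac14\int_Qg_2'^2+\frac{k-1}4\int_Qg_1'^2
\]
over metrics $e$ and functions $g_1,g_2\in H^1(Q)$ such that
\begin{itemize}
\item $e(0,0;x,1)=w$;
\item $e(0,0;y,1)+g_2(y)\le w+g_2(x)$ for all $y\in Q$;
\item if $k=2$, then $g_1(y)+e(y,0;x,1)\le g_1(0)+w$ for all $y\in Q$.
\end{itemize}
\end{prob}

\begin{pro}\label{lowercost}
Every feasible triple in Problem \ref{relaxed} costs at least $I_k(x,w)$.
\end{pro}

\begin{proof}
We may assume $x\ge0$ and $I(e)<\infty$. By \eqref{holder}, $p^2=x^2+w\ge0$ and $I(e)\ge\frac43p^3$. This is enough if $p\ge x$, so suppose that $q=x-p>0$.

Let $G(y)=g_2(y)-g_2(x)$. Since $e\ge d$, we have $G(y)\le w+y^2$ on $[0,x]$, and $G(x)=0$. We compare $G$ with the function that follows this parabola and then leaves along a tangent, as in the tangent method of \cite{GH}:
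\[
G_*(y)=\begin{cases}w+y^2,&0\le y\le q,\\ 2q(y-x),&q\le y\le x.\end{cases}
\]
It is continuous because $w+q^2=-2pq$, and $G_*'(y)=2\min(y,q)$. Integration by parts gives
\[
\int_0^xG_*'(G-G_*)'=-2\int_0^q(G-G_*)\ge0 .
\]
Therefore
\[
\frac14\int_0^x G'^2\ge\frac14\int_0^x G_*'^2=\frac{q^3}3+q^2p=\frac{q^2(x+2p)}3 .
\]
If $k=2$, the same argument applies to $G(y)=g_1(x-y)-g_1(0)$.
\end{proof}

\section{The full problem and the constants}\label{s:full}

We now show that nothing was lost in the relaxation. Fix $z=(x,w)$ with $p^2=x^2+w\ge0$. By reflection we assume $x\ge0$. We define a curve $f$, on $\R$ if $k=2$ and on $[0,\infty)$ if $k=1$. Put $f(t)=xt$ on $[0,1]$. If $w\ge0$, put $f(t)=x$ for $t\ge1$. If $w<0$, put $q=x-p$, $t_*=(x+p)/q$ and
\[
f(t)=\begin{cases}x+\frac q2(t-1),&1\le t\le t_*,\\ \sqrt{|w|t},&t\ge t_*.\end{cases}
\]
The line is tangent to the arc at $t_*$. For $t<0$ put $f(t)=x-f(1-t)$. On the graph of $f$ we plant the density
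\[
\rho=f'^2+w\mathbf 1_{[0,1]}\ge0 .
\]

\begin{lem}\label{noshortcut}
We have $\frac43\int\rho^{3/2}=I_k(z)$, and for all $s<t$,
\begin{equation}\label{shortcut}
\int_s^t(\rho-f'^2)\ge-\frac{(f(t)-f(s))^2}{t-s}.
\end{equation}
\end{lem}

\begin{proof}
Both claims are clear if $w\ge0$, so let $w<0$. The first follows from $\int_0^1\rho^{3/2}=p^3$ and
\[
\int_1^\infty f'^3=\frac{q^3}8(t_*-1)+\frac{q^3}8\,2t_*=\frac{q^2(x+2p)}4 .
\]

Let $m$ be the length of $[s,t]\cap[0,1]$. The left side of \eqref{shortcut} is $-|w|m$, so we may assume $m>0$. The function $G(u)=f(1+u)-x$ is concave on $[0,\infty)$ and vanishes at $0$. Let $u_1,u_2$ be the lengths of the parts of $[s,t]$ on the two sides of $[0,1]$. By concavity, and since $m\le1$,
\begin{align*}
f(t)-f(s)&=xm+G(u_1)+G(u_2)\ge xm+G(u_1+u_2)\\
&\ge xm+mG\Big(\frac{u_1+u_2}m\Big)=mf\Big(\frac{t-s}m\Big).
\end{align*}
As $f(v)\ge\sqrt{|w|v}$ for $v\ge1$, the right side is at least $\sqrt{|w|m(t-s)}$.
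\end{proof}

Next we turn $f$ into a bounded curve that attracts every nearly optimal path. For $T>1$ let $T_-=-T$ if $k=2$, and $T_-=0$ if $k=1$. For $\by=(y_-,y_0,y_1,y_+)\in\R^4$ write
\[
e[\by]=e(y_-,T_-;y_0,0)+e(y_0,0;y_1,1)+e(y_1,1;y_+,T).
\]
When $k=1$, we always require that paths on $[T_-,T]$ start at $0$, and that $y_-=y_0=0$. All other endpoints are free.

\begin{pro}\label{trap}
Let $I_k(z)<a$ and $\eps>0$. There are $T>1$, $L\ge1$, $\lambda\in(0,\frac14)$, a Lipschitz path $\phi$ on $[T_-,T]$ with $\phi(T_-)=\phi(T)=0$, and a metric $e$ planted on the graph of $\phi$, such that $I(e)<a$ and:
\begin{enumerate}
\item[(i)] $|\phi|_e=L$, and no path on $[T_-,T]$ is longer;
\item[(ii)] if $e[\by]\ge L-2\lambda$, then $|(y_1-y_0,\,e(y_0,0;y_1,1))-z|<\eps/2$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\phi$ be $f$ minus its linear interpolation between $T_-$ and $T$. The slope $\sigma\ge0$ that we subtract is $O(T^{-1/2})$. Put $\kappa=T^{-5/6}$, and plant $\rho+\kappa$ on the graph of $\phi$. The norm of the constant $\kappa$ in $L^{3/2}[T_-,T]$ is $O(T^{-1/6})$, so $I(e)<a$ for large $T$. We also take $T$ so large that
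\[
\sigma^2\le\kappa/4,\qquad |w|\le\kappa(T-1)/4,\qquad \kappa T\ge2 .
\]
Since $f'\ge0$,
\begin{equation}\label{psi}
\rho-\phi'^2\ge w\mathbf 1_{[0,1]}-\sigma^2 .
\end{equation}
In particular $L:=|\phi|_e\ge\kappa T/2\ge1$.

Let $\pi\in H^1[T_-,T]$, and let $m$ be the measure of $\{\pi\ne\phi\}$. Let $Q$ be the convex hull of $\{\pi=\phi\}$, which may be empty. Inequality \eqref{shortcut} is unchanged when a linear function is added to $f$, so it holds for $\phi$. Apply it on each excursion of $\pi$ away from $\phi$ inside $Q$. Since $\pi'=\phi'$ almost everywhere on $\{\pi=\phi\}$, we get
\[
|\pi|_e\le\int_Q(\rho-\phi'^2)+\kappa(T-T_--m).
\]
By \eqref{psi}, it follows that $L-|\pi|_e\ge(\kappa-\sigma^2)m-|w|\mathbf 1\{[0,1]\not\subset Q\}$. If $[0,1]\not\subset Q$, then $m\ge T-1$. So in every case
\begin{equation}\label{stable}
L-|\pi|_e\ge\kappa m/2 ,
\end{equation}
which proves (i).

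By (i), $\phi$ is a geodesic. Hence
\[
\big(\phi(1)-\phi(0),\,e(\phi(0),0;\phi(1),1)\big)=\big(x-\sigma,\ p^2+\kappa-(x-\sigma)^2\big).
\]
We fix $T$ so large that this is within $\eps/4$ of $z$. If $e[\by]\ge L-2\lambda$, some path $\pi$ through the four points has length at least $L-3\lambda>0$. This path meets $\phi$, satisfies $\int\pi'^2\le\mu(\R^2)$, and has $m\le6\lambda/\kappa$ by \eqref{stable}. By Cauchy--Schwarz, $\|\pi-\phi\|_\infty=O(\sqrt\lambda)$. Now (ii) holds for small $\lambda$ by continuity of $e$.
\end{proof}

The constants in the introduction are the extreme coordinates of $K_k$.

\begin{lem}\label{constants}
On $K_k$,
\begin{gather*}
\max|x|=\Big(\frac{3(k+2)^2}{4k(k+1)}\Big)^{1/3},\qquad \max w=(3/4)^{2/3},\\
\min w=-\Big(\tfrac23(k+1)^{1/4}(\sqrt{k+1}-1)\Big)^{-2/3}.
\end{gather*}
Thus $\max|x|=3/2$ and $\min w=-\frac12(36+27\sqrt2)^{1/3}$ for $k=1$, while $\max|x|=2^{1/3}$ and $\min w=-\frac12(9+6\sqrt3)^{1/3}$ for $k=2$.
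\end{lem}

\begin{proof}
By homogeneity it suffices to minimize $I_k$ on three lines.

On $x=1$ we may assume $p\le1$, and then $I_k=\frac k3-kp^2+\frac{2k+4}3p^3$. The minimum is $\frac{4k(k+1)}{3(k+2)^2}$, at $p=k/(k+2)$.

On $w=1$ we have $I_k=\frac43(1+x^2)^{3/2}$, with minimum $\frac43$.

On $w=-1$, put $q=|x|-p\in(0,1]$, so that $|x|+p=1/q$. Then
\[
I_k=\tfrac16\big(q^{-3}-3q^{-1}+(k+1)(3q-q^3)\big),
\]
with derivative $\frac12(1-q^2)(k+1-q^{-4})$. The minimum is at $q=(k+1)^{-1/4}$, and equals $\frac23(q^{-3}-q^{-1})$.
\end{proof}

The minimum on $x=1$ is $1/2$ for $k=2$. For $k=1$ it is $8/27$, which agrees with the limit of the one-point rate of \cite{Spivak} as the time tends to $0$.

\section{Large deviations of an increment}\label{s:prob}

Positive constants $c,C$ may change from line to line. They never depend on $r,h$ or $t$. Brownian motions have variance $2$. We use three known estimates.

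\begin{enumerate}
\item[(F1)] For $[t,t+h]\subset[0,1]$ and $r>0$, with probability at least $1-Ce^{-cr^3}$,
\[
|\gamma(v)-\gamma(t)|\le rh^{2/3},\quad|W(v)-W(t)|\le r^2h^{1/3}\quad\text{for all }v\in[t,t+h].
\]
For $v=t+h$ this is Theorem 1.2 of \cite{DSV}. To get all $v$, apply that case with $r+j$ in place of $r$ to the $2^j$ dyadic subintervals of level $j$, and sum.
\item[(F2)] We have $|\cL(x,0;y,1)+(x-y)^2|\le\mathsf C\log^2(2+|x|+|y|)$ for all $x,y$, where $P(\mathsf C>m)\le Ce^{-cm^{3/2}}$ \citep[Corollary 10.7]{DOV}.
\item[(F3)] For $v>0$ and $x\in\R$, the law of $y\mapsto\cL(0,0;x+y,v)-\cL(0,0;x,v)$ on $[0,2v^{2/3}]$ is at most $C$ times the law of Brownian motion with drift $-2x/v$. For $x=0$ and $v=1$ this follows from Theorem 1.1 of \cite{Dau}. Shearing and scaling give the general case.
\end{enumerate}

We also need spatial mixing. An estimate of this kind is proved by \cite{HP}. We include the argument for the form we use.

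\begin{lem}\label{mixing}
Fix $v<v'$. Let the event $E_1$ depend on distances between points of $(-\infty,0]\times[v,v']$, and $E_2$ on distances between points of $[\Delta,\infty)\times[v,v']$. Then $P(E_1\cap E_2)\le P(E_1)P(E_2)+Ce^{-c\Delta^3}$, where $c,C$ depend only on $v'-v$.
\end{lem}

\begin{proof}
Rescaled exponential last passage percolation converges to $\cL$, together with its geodesics \citep{DV}. From its weights $\omega$, form $\omega_1$ by resampling to the right of the line $x=\Delta/2$, and $\omega_2$ by resampling the other weights. Then $\omega_1$ and $\omega_2$ are independent.

Suppose that in all three environments, for $x=\Delta/4$ and $x=3\Delta/4$, the geodesic from $(x,v)$ to $(x,v')$ stays within $\Delta/8$ of $x$. By planarity and uniqueness, geodesics between points of one region then avoid the line. So $\omega$ and $\omega_i$ give the same distances in the $i$th region. By (F1), this fails with limiting probability at most $Ce^{-c\Delta^3}$. This bounds the total variation distance between the joint law and the product of its marginals, and the bound passes to weak limits.
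\end{proof}

\subsection{The upper bound}

Let $0\le t<t+h<1$. Put $\tau=\min(t,1-t-h)$ if $t>0$, and $\tau=1-h$ if $t=0$. Let $N=(\tau/h)^{2/3}$. The functions
\begin{gather*}
f_1(x)=h^{-1/3}\cL(0,0;h^{2/3}x,t),\qquad f_2(y)=h^{-1/3}\cL(h^{2/3}y,t+h;0,1),\\
S(x,y)=h^{-1/3}\cL(h^{2/3}x,t;h^{2/3}y,t+h)
\end{gather*}
are independent, and $(X,Y)=h^{-2/3}(\gamma(t),\gamma(t+h))$ maximizes $f_1(x)+S(x,y)+f_2(y)$. For $n\in\mathbb Z$ define
\[
\Theta_n=\big(f_1(n+\cdot)-f_1(n),\ S(n+\cdot,n+\cdot),\ f_2(n+\cdot)-f_2(n)\big),
\]
with all arguments restricted to $[-R,R]$. Let $\Theta=(B_1,S,B_2)$ be restricted in the same way, where the $B_i$ are two-sided Brownian motions independent of each other and of $S$. When $t=0$ we have $X=0$, and the first coordinates are omitted.

\begin{lem}\label{palm}
Let $\theta\in(0,1)$, $R\ge2$ and $N\ge R^3$. For every Borel set $E$,
\[
P(\Theta_{\lfloor X\rfloor}\in E)\le C_\theta R^5P(\Theta\in E)^\theta+Ce^{-cR^3}.
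\]
\end{lem}

\begin{proof}
Suppose $t>0$. By (F1), we have $|X|\le RN$ and $|Y-X|\le R-1$ except with probability $Ce^{-cR^3}$. So it suffices to show, for $|n|\le RN+1$, that
\begin{equation}\label{onebox}
P\big(\Theta_n\in E,\ X,Y\in[n-R,n+R]\big)\le C_\theta R^4N^{-1}P(\Theta\in E)^\theta .
\end{equation}
We will only use that $(X,Y)$ is a maximizer within $[n-N,n+N]^2$. Translate $n$ to $0$. By (F3), at the cost of a constant factor we may replace the increments of $f_1,f_2$ on $[-N,N]$ by independent Brownian motions $\hat B_1,\hat B_2$. Their drifts are at most $4RN^{-1/2}\le4R^{-1/2}$ in absolute value. Let $\hat\Theta$ be the resulting triple on $[-R,R]$. By the Cameron--Martin formula and H\"older's inequality,
\begin{equation}\label{cm}
P(\hat\Theta\in E)\le C_\theta P(\Theta\in E)^{\sqrt\theta}.
\end{equation}

Let $G=\hat B_1+\hat B_2$. Let $z_+$ and $z_-$ maximize $G$ on $[R,N]$ and $[-N,-R]$, and put $D_\pm=G(z_\pm)-G(\pm R)$ and $D=\max(D_+,D_-)$. The maximum of a Brownian motion with drift $\nu$ over a time $u$ has density at most $C(u^{-1/2}+|\nu|)$. As $D_+$ and $D_-$ are independent,
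\begin{equation}\label{small}
P(D\le u)\le Cu^2R^2/N,\qquad u>0 .
\end{equation}
If there is a maximizer in $[-R,R]^2$, comparing it with $(z_\pm,z_\pm)$ gives
\[
D\le\Xi:=2\sum_{i=1}^2\max_{[-R,R]}|\hat B_i|+\max_{[-R,R]^2}S^++|S(z_+,z_+)|+|S(z_-,z_-)| .
\]
Let $\mathcal G$ be generated by the increments of the $\hat B_i$ on $[R,N]$ and on $[-N,-R]$. It determines $D$ and $z_\pm$, and it is independent of $(\hat\Theta,S)$. The law of $S(z,z)$ does not depend on $z$. With (F2), this gives $\mathbb E[\Xi^j\mid\mathcal G]\le C_jR^j$ for all $j\ge1$. By the H\"older and Markov inequalities,
\[
P(\hat\Theta\in E,\ \Xi\ge D\mid\mathcal G)\le C_\theta P(\hat\Theta\in E)^{\sqrt\theta}\min\big(1,(R/D)^3\big).
\]
By \eqref{small}, the last factor has expectation at most $CR^4/N$. Together with \eqref{cm}, this proves \eqref{onebox}.

If $t=0$, only $n=0$ occurs, and (F3) and \eqref{cm} suffice.
\end{proof}

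\begin{pro}\label{upper}
Let $F\subset\R^2$ be closed and $a<\inf_FI_k$. For all large $r$, uniformly over $t,h$ with $\tau\ge r^5h$, we have $P(Z_r(t,h)\in F)\le e^{-ar^3}$.
\end{pro}

\begin{proof}
Let $R=Ar$, with $A\ge1$ a large constant. Then $N\ge R^3$ for large $r$. Rescale triples by dividing space by $r$ and values by $r^2$. By Schilder's theorem and the large deviation principle for $\cL$, the rescaled $\Theta$ satisfies a large deviation principle at speed $r^3$. Its good rate function at $(g_1,H,g_2)$ is
\[
\tfrac14\int g_1'^2+\inf\{I(e):e(\cdot,0;\cdot,1)=H\text{ on }[-A,A]^2\}+\tfrac14\int g_2'^2,
\]
without the first term if $k=1$.

For $0\le\delta\le1$, let $E_\delta$ be the set of triples for which there are $|x|\le\delta$ and $|y|\le A$ with the following properties: $(y-x,H(x,y))\in F$; the point $y$ maximizes $H(x,\cdot)+g_2$; and, if $k=2$, the point $x$ maximizes $g_1+H(\cdot,y)$. By compactness, the sets $E_\delta$ are closed and decrease to $E_0$ as $\delta\downarrow0$. The rate function is good, so its infimum on $E_\delta$ tends to its infimum on $E_0$. By Proposition \ref{lowercost}, the latter is at least $\inf_FI_k$. Fix $\delta>0$ for which the infimum on $E_\delta$ exceeds $a$.

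If $r\ge1/\delta$, $Z_r(t,h)\in F$ and $|Y-X|\le R-1$, then the rescaled $\Theta_{\lfloor X\rfloor}$ lies in $E_\delta$. The claim follows from (F1) and Lemma \ref{palm}, with $A$ large and $\theta$ close to $1$.
\end{proof}

\subsection{The lower bound}

We resample a thin time strip and plant the metric of Proposition \ref{trap} where the geodesic enters it. This is a local modification argument in the tradition of \cite{BK}. Resampling may move the geodesic outside the strip. We avoid having to control this by using an event about all nearly optimal paths.

Fix $z$, $a>I_k(z)$ and $\eps>0$, and take $T,L,\lambda,\phi,e$ from Proposition \ref{trap}. Fix a compact interval $J\subset(0,1)$ if $k=2$, and let $J=\{0\}$ if $k=1$. Constants may depend on these choices.

For a chain of points $p_1,\dots,p_m$ ordered in time, put $p_0=(0,0)$ and $p_{m+1}=(0,1)$. The \emph{deficit} of the chain is
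\[
\cL(p_0;p_{m+1})-\sum_{i=0}^m\cL(p_i;p_{i+1}).
\]
It is nonnegative, and deleting a point cannot increase it. Let $\mathsf F(t,h,r)$ be the set of landscapes in which every chain $(y,t),(y',t+h)$ of deficit at most $\lambda r^2h^{1/3}$ satisfies
\begin{equation}\label{pattern}
\Big|\Big(\frac{y'-y}{rh^{2/3}},\frac{\cL(y,t;y',t+h)}{r^2h^{1/3}}\Big)-z\Big|<\eps .
\end{equation}
Here $y=0$ if $t=0$. Chains on $\gamma$ have deficit zero, so $\cL\in\mathsf F(t,h,r)$ implies $|Z_r(t,h)-z|<\eps$.

\begin{pro}\label{surgery}
Let $r$ be large, $h\le r^{-6}$ and $t\in J$. Put $s=t+T_-h$ and $s'=t+Th$. There is a coupling of $\cL$ with a directed landscape $\tL$ that agrees with $\cL$ before time $s$ and after time $s'$, and there are events $\mathsf G\in\sigma(\cL)$ and $\mathsf S$, such that
\begin{equation}\label{success}
P(\mathsf G^c)\le Ce^{-cr^3},\qquad P(\mathsf S\mid\cL)\ge e^{-ar^3}\mathbf 1_{\mathsf G}.
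\end{equation}
On $\mathsf S$ the following hold, where $\gamma$ and $W$ still refer to $\cL$.
\begin{enumerate}
\item[(i)] $\tL\in\mathsf F(t,h,r)$.
\item[(ii)] For some $y$, the chain $(\gamma(s),s),(y,t),(\gamma(s'),s')$ has deficit at most $\lambda r^2h^{1/3}$ in $\tL$, and
\[
|y-\gamma(t)|\le Crh^{2/3},\quad |\tL(y,t;\gamma(s'),s')|+|W(s')-W(t)|\le Cr^2h^{1/3}.
\]
\end{enumerate}
\end{pro}

\begin{proof}
We use local coordinates, in which $(y,v)$ stands for the point $(\gamma(s)+rh^{2/3}y,\,t+hv)$ and lengths are divided by $r^2h^{1/3}$. Let $\cL'$ be an independent landscape and $\ell(x,v;y,v')=r^{-2}\cL'(rx,v;ry,v')$. Between times $s$ and $s'$, define $\tL$ to be $\ell$ in local coordinates, and extend it by the composition law. Given $\cL$, the new strip has the law of a landscape. So it is independent of $\cL$, and $\tL$ is a directed landscape.

Let $g_1,g_2$ be the functions $\cL(0,0;\cdot,s)$ and $\cL(\cdot,s';0,1)$ in local coordinates, normalized by $g_i(0)=0$. Let $\xi$ be the local coordinate of $\gamma(s')$, and put
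\[
\Phi(y,y')=g_1(y)+\ell(y,T_-;y',T)+g_2(y').
\]
If $k=1$, only $y=0$ is allowed. For $b\ge1$ and $0<\eta<1$, define three events:
\begin{itemize}
\item $\mathsf R(b,\eta)$: we have $|g_i|\le\eta$ on $[-b,b]$, and in local units $\gamma$ and $W$ stay within $\eta$ of their values at $s$ throughout $[s,s']$;
\item $\mathsf P(b,\eta)$: we have $|\ell-e|\le\eta$ for all pairs of points in $[-b,b]\times[T_-,T]$;
\item $\mathsf B(b)$: we have $\Phi>\frac18$ somewhere on $[b,\infty)^2\cup(-\infty,-b]^2$ if $k=2$, or somewhere on $\{|y'|\ge b\}$ if $k=1$.
\end{itemize}
We will take $\mathsf S=\mathsf R(b,\eta)\cap\mathsf P(b,\eta)\setminus\mathsf B(b)$ with $b$ large and $\eta$ small.

Apply (F1) and Lemma \ref{palm} to the interval $[s,s']$, with $R=(b+1)r$. A Brownian motion moves by order $r^2$ in a time of order $r$ with probability at most $Ce^{-cr^3}$. So for fixed $b$ and $\eta$,
\begin{equation}\label{regular}
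P(\mathsf R(b,\eta)^c)\le Ce^{-cr^3}.
\end{equation}
The event $\mathsf P(b,\eta)$ is independent of $\cL$, and
\begin{equation}\label{plant}
P(\mathsf P(b,\eta))\ge e^{-(I(e)+o(1))r^3}.
\end{equation}

\emph{Step 1: proof of \eqref{success} for $k=2$.} Let $M(y)=\cL(0,0;y,s)+\cL(y,s';0,1)$, with maximizer $y_*$. This function is the same for $\cL$ and $\tL$. Put $u=r^2h^{1/3}/40$. Except with probability $Ce^{-cr^3}$,
\begin{gather*}
\cL(0,0;0,1)\le M(\gamma(s))+2u,\qquad \tL(0,0;0,1)\le M(y_*)+2u,\\
M(y_*)\le\cL(0,0;0,1)-\cL(y_*,s;y_*,s')\le\cL(0,0;0,1)+u .
\end{gather*}
The first bound holds on $\mathsf R(1,\frac1{40})$, and the second holds on the same event for $\tL$. The last uses (F2) and the independence of $y_*$ from the strip. Together they give $\tL(0,0;0,1)\le M(\gamma(s))+5u$, which says $\max\Phi\le\frac18$. Hence $P(\mathsf B(b))\le Ce^{-2c_0r^3}$, with $c_0>0$ independent of $b$. Set
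\[
\mathsf G=\mathsf R(b,\eta)\cap\{P(\mathsf B(b)\mid\cL)\le e^{-c_0r^3}\}.
\]
The first part of \eqref{success} follows from \eqref{regular} and Markov's inequality.

As $b\to\infty$ and $\eta\to0$, the closed sets defining $\mathsf P(b/2,\eta)$ decrease to the set of metrics that agree with $e$ during $[T_-,T]$. Such a metric gives the same lengths as $e$ to the pieces of $\phi$, so its rate is at least $I(e)$. Since $I$ is good, for large $b$, small $\eta$ and then large $r$,
\[
P(\mathsf P(b/2,\eta))\le e^{-(I(e)-c_0/2)r^3}.
\]
Condition on $\cL$, and apply Lemma \ref{mixing} to $\cL'$ with $\Delta=br/2$, once for each half of $\mathsf B(b)$. As $\mathsf P(b,\eta)\subset\mathsf P(b/2,\eta)$, on $\mathsf G$ we obtain
\[
P(\mathsf P(b,\eta)\cap\mathsf B(b)\mid\cL)\le2e^{-(I(e)+c_0/2)r^3}+Ce^{-cb^3r^3},
\]
with $c$ independent of $b$. For large $b$ this is negligible compared with \eqref{plant}. Since $I(e)<a$, we get \eqref{success}.

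\emph{Step 2: proof of \eqref{success} for $k=1$.} We claim that, except with probability $Ce^{-cb^3r^3}+Ce^{-cr^9}$, where $c$ does not depend on $b$,
\[
\cL'(0,0;u,T)\le-\frac{u^2}{2T},\qquad r^2g_2(u/r)\le\frac{u^2}{2T}\qquad\text{for all }|u|\ge br .
\]
For the first inequality, use (F2), the stationarity of $\cL'(0,0;u,T)+u^2/T$, and a union bound over unit intervals. For the second with $|u|\le h^{-2/3}$, use (F3) to compare with Brownian motion on each side of $0$. For $|u|\ge h^{-2/3}$ it follows from (F2) unless $\mathsf C\ge c/h\ge cr^6$.

So $P(\mathsf B(b))\le e^{-(a+2)r^3}$ for large $b$ and then large $r$. By \eqref{regular} and \eqref{plant}, we get \eqref{success} with $\mathsf G=\mathsf R(b,\eta)\cap\{P(\mathsf B(b)\mid\cL)\le e^{-(a+1)r^3}\}$.

\emph{Step 3: on $\mathsf S$, we have $\Phi\le\frac12$ outside $(-b,b)^2$.} Take $b>\|\phi\|_\infty$ so large that $(b-\|\phi\|_\infty)^2\ge2T\mu(\R^2)$. A path in the strip that visits $\pm b$ then has $e$-length at most $0$. Thus on $\mathsf S$,
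\begin{equation}\label{wall}
\ell(p;q)\le\eta\quad\text{if }p,q\in[-b,b]\times[T_-,T]\text{ and $p$ or $q$ has position $\pm b$}.
\end{equation}
In particular $\Phi\le3\eta$ on the boundary of $[-b,b]^2$.

For $k=1$ the claim holds because $\mathsf B(b)$ fails. For $k=2$, swapping the ends of crossing geodesics gives the quadrangle inequality
\[
\Phi(\mathbf u)+\Phi(\mathbf v)\le\Phi(\mathbf u\wedge\mathbf v)+\Phi(\mathbf u\vee\mathbf v),\qquad\mathbf u,\mathbf v\in\R^2,
\]
with coordinatewise minimum and maximum. Let $\mathbf b=(b,b)$. We have $\Phi(\pm\mathbf b)\ge-3\eta$, because $e\ge d$. Apply the inequality to $\mathbf u$ and $\mathbf b$, and then to $\mathbf u\wedge\mathbf b$ and $-\mathbf b$. Since $\mathsf B(b)$ fails,
\[
\Phi(\mathbf u)\le\Phi\big((\mathbf u\wedge\mathbf b)\vee(-\mathbf b)\big)+2\big(\tfrac18+3\eta\big).
\]
If $\mathbf u\notin(-b,b)^2$, the point on the right lies on the boundary of the square. So $\Phi(\mathbf u)\le\frac14+9\eta\le\frac12$ for small $\eta$. With Proposition \ref{trap}(i), we conclude that on $\mathsf S$,
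\begin{equation}\label{maxphi}
L-\eta\le\Phi(0,0)\le\max\Phi\le L+3\eta .
\end{equation}

\emph{Step 4: proof of (i) and (ii).} Suppose that the chain $(y_0,0),(y_1,1)$ has $\tL$-deficit at most $\lambda$ in local units. By the composition law and \eqref{maxphi}, there are $y_\pm$ with
\[
g_1(y_-)+\ell[\by]+g_2(y_+)\ge L-\eta-\lambda>\tfrac12 .
\]
By Step 3, $|y_\pm|<b$. Therefore $\ell[\by]\ge L-3\eta-\lambda>2\eta$. Join the four points by $\ell$-geodesics. If the resulting path visited $\pm b$, then splitting it there and using \eqref{wall} would give $\ell[\by]\le2\eta$. So $|y_0|,|y_1|<b$, and $e[\by]\ge L-6\eta-\lambda$. For $\eta<\min(\lambda/6,\eps/2)$, Proposition \ref{trap}(ii) gives \eqref{pattern}. This proves (i).

For (ii), let $y$ have local coordinate $\phi(0)$. In local units the deficit of the chain is
\[
\max\Phi-\ell(0,T_-;\phi(0),0)-\ell(\phi(0),0;\xi,T)-g_2(\xi).
\]
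By \eqref{maxphi}, this is at most $6\eta+|e(\phi(0),0;\xi,T)-e(\phi(0),0;0,T)|$. Since $|\xi|\le\eta$, it is at most $\lambda$ for small $\eta$. The remaining bounds follow directly from $\mathsf R(b,\eta)$ and $\mathsf P(b,\eta)$.
\end{proof}

The next lemma takes the place of independence of increments.

\begin{lem}\label{many}
Let $k=2$, let $r$ be large and $h\le r^{-6}$. If $t_1,\dots,t_m\in J$ are at least $(T+1)h$ apart, then
\[
P\big(|Z_r(t_j,h)-z|\ge\eps\text{ for all }j\big)\le Ce^{-cr^3}+e^{ar^3}/m .
\]
\end{lem}

\begin{proof}
Call the event $\mathsf N$. Put $\mathsf F_j=\mathsf F(t_j,h,r)$ and $\mathsf D_i=\mathsf F_i\setminus\bigcup_{j\ne i}\mathsf F_j$. Apply Proposition \ref{surgery} at $t_i$, and work on $\mathsf N\cap\mathsf S$.

For $j\ne i$, the interval $[t_j,t_j+h]$ is disjoint from $(s,s')$. Insert the points of $\gamma$ at times $t_j$ and $t_j+h$ into the chain of (ii). This does not change its deficit in $\tL$. Now delete the other points. We are left with a chain of deficit at most $\lambda r^2h^{1/3}$, whose rescaled increment in $\tL$ is $Z_r(t_j,h)$. It violates \eqref{pattern}, so $\tL\notin\mathsf F_j$. By (i), $\tL\in\mathsf D_i$.

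Since $\tL$ has the law of $\cL$, \eqref{success} gives
\[
P(\cL\in\mathsf D_i)\ge P(\mathsf N\cap\mathsf S)\ge e^{-ar^3}\big(P(\mathsf N)-Ce^{-cr^3}\big).
\]
The sets $\mathsf D_i$ are disjoint, so the left sides sum to at most $1$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{ldp}]
The upper bound is Proposition \ref{upper}. For the lower bound, let $a>I_k(z)$ and $\eps>0$. Proposition \ref{surgery} gives $P(|Z_r(t,h)-z|<\eps)\ge P(\mathsf S)\ge\frac12e^{-ar^3}$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}(a)]
Apply (F1) to all dyadic intervals. By Borel--Cantelli there is a deterministic $C_0$ such that, almost surely,
\begin{equation}\label{crude}
\limsup_{h\downarrow0}\sup_t|Z(t,h)|\le C_0 .
\end{equation}
Fix a small $\delta>0$ and let $h_n=(1+\delta)^{-n}$. Call the points of $\delta h_n\mathbb Z\cap[0,1-h_n]$ the grid points of level $n$. By \eqref{crude}, almost surely for large $n$,
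\begin{equation}\label{grid}
|Z(t,h)-Z(t',h_n)|\le C\delta^{1/3}\quad\text{if }h_n\le h\le h_{n-1},\ |t-t'|\le\delta h_n,
\end{equation}
where $C$ does not depend on $\delta$.

Let $F$ be the set of points at distance at least $\eps$ from $K_2$, and choose $1<a<\inf_FI_2$. Let $r^3=\log(1/h_n)$. There are $O(h_n^{-1})$ grid points $t$ with $\min(t,1-t-h_n)\ge r^5h_n$. For each of them $P(Z(t,h_n)\in F)\le h_n^a$, by Proposition \ref{upper}. There are $O(r^5)$ other grid points. For those the probability is at most $Ch_n^c$, by (F1) and because $0\in K_2$. Both contributions are summable in $n$. By \eqref{grid}, all the points $Z(t,h)$ are eventually within $\eps+C\delta^{1/3}$ of $K_2$.

Conversely, let $I_2(z)<a<1$ and let $J'\subset(0,1)$ be a nondegenerate compact interval. Apply Lemma \ref{many} in $J'$, with $h=h_n$ and $m$ of order $1/h_n$. The bound is $C(h_n^c+h_n^{1-a})$, which is summable. By \eqref{grid}, for every small $h$ there is $t\in J'$ with $|Z(t,h)-z|\le\eps+C\delta^{1/3}$. Now let $\eps,\delta\to0$ along a sequence, let $J'$ range over rational intervals, and let $z$ range over a countable dense subset of $\{I_2<1\}$. Since $K_2$ is compact, this proves (a).
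\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}(b)]
Let $h_n=(1+\delta)^{-n}$ again. By Proposition \ref{upper}, the probability that $Z^*(t,h_n)$ is at distance at least $\eps$ from $K_k$ is $O(n^{-a})$ for some $a>1$. Apply (F1) to $[t+h_n,t+h_{n-1}]$, with $r^3$ a large absolute multiple of $\log n$. By Borel--Cantelli, $Z^*(t,h)$ is eventually within $\eps+C\delta^{1/3}$ of $K_k$. So it is bounded and its limit points lie in $K_k$.

For the converse, let $I_k(z)<a<1$ and $\eps>0$, and use the notation of Proposition \ref{surgery}. Now take $h_n=\vartheta^n$ and $r_n^3=\log\log(1/h_n)$, where $\vartheta<1/T$ is small. Let $n_0$ be large. As $r_{n+1}\le2r_n$, for $n_0\le j<n$ we have
\begin{equation}\label{scales}
r_nh_n^{2/3}\le2\vartheta^{2/3}r_jh_j^{2/3},\qquad r_n^2h_n^{1/3}\le4\vartheta^{1/3}r_j^2h_j^{1/3}.
\end{equation}
Let $\mathsf N$ be the event that $|Z^*(t,h_j)-z|\ge2\eps$ for all $j\ge n_0$. Put $\mathsf F_j=\mathsf F(t,h_j,r_j)$ and $\mathsf D_n=\mathsf F_n\setminus\bigcup_{n_0\le j<n}\mathsf F_j$.

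Apply Proposition \ref{surgery} with $h_n$ and $r_n$, and work on $\mathsf N\cap\mathsf S$. For $n_0\le j<n$, append $(\gamma(t+h_j),t+h_j)$ to the chain of (ii), which does not change its deficit. Deleting $(\gamma(s'),s')$ then raises the total length by at most that deficit. Hence
\[
\big|\tL(y,t;\gamma(t+h_j),t+h_j)-(W(t+h_j)-W(t))\big|\le Cr_n^2h_n^{1/3}.
\]
By \eqref{scales}, the chain $(y,t),(\gamma(t+h_j),t+h_j)$ has deficit at most $\lambda r_j^2h_j^{1/3}$ in $\tL$, and its rescaled increment is within $C\vartheta^{1/3}$ of $Z^*(t,h_j)$. Here $C$ does not depend on $\vartheta$, so we may assume $C\vartheta^{1/3}<\eps$. Then this chain violates \eqref{pattern}, and $\tL\notin\mathsf F_j$. Thus $\tL\in\mathsf D_n$, and
\[
P(\cL\in\mathsf D_n)\ge\big(n\log(1/\vartheta)\big)^{-a}\big(P(\mathsf N)-o(1)\big).
\]
The sets $\mathsf D_n$ are disjoint and $\sum n^{-a}=\infty$, so $P(\mathsf N)=0$. As $n_0$ and $\eps$ are arbitrary, $z$ is almost surely a limit point. The set of limit points is closed, so a countable dense set of $z$ finishes the proof.
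\end{proof}

For Brownian motion, the dimension of the fast times was found by \cite{OT}. For our lower bound we use the mass transference principle of \cite{BV} in the following form. Let $0<\sigma<1$, $u_i\in\R$ and $\rho_i\to0$. Suppose that almost every point of some open interval satisfies $|t-u_i|\le\rho_i^\sigma$ for infinitely many $i$. Then the set of $t$ with $|t-u_i|\le\rho_i$ for infinitely many $i$ has Hausdorff dimension at least $\sigma$.

\begin{proof}[Proof of Theorem \ref{sets}(c)]
Let $\beta=\inf_FI_2$, and let $\mathcal T$ be the set in question. Given $a<\beta$, choose a closed $\eps$-neighbourhood $F_\eps$ of $F$ with $\inf_{F_\eps}I_2>a$. Choose $\delta$ with $C\delta^{1/3}<\eps/2$ in \eqref{grid}, and use the grids from (a). For infinitely many $n$, each $t\in\mathcal T$ is within $\delta h_n$ of a grid point $t'$ with $Z(t',h_n)\in F_\eps$. By Proposition \ref{upper}, the expected number of such grid points in a compact subinterval of $(0,1)$ is $O(h_n^{a-1})$. Since $\sum_nh_n^{a-1+\sigma}<\infty$ for $\sigma>1-a$, we get $\dim_H\mathcal T\le1-a$. Let $a\uparrow\beta$.

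For the lower bound, take $z\in F$ with $I_2(z)=\beta$, and $\beta<a<a'<1$. Let $J=[\frac14,\frac34]$. For $j\ge1$, let $T_j$ be the value of $T$ for $\eps=1/j$. For a scale $h_j$ to be chosen, let $U_j$ be the set of $u\in J\cap(T_j+1)h_j\mathbb Z$ with $|Z(u,h_j)-z|<1/j$. By Lemma \ref{many}, for $t\in J$ and small $h_j$,
\[
P\big(\operatorname{dist}(t,U_j)>h_j^{1-a'}\big)\le C_j\big(h_j^{c_j}+h_j^{a'-a}\big).
\]
Choose $h_j\downarrow0$ so fast that this is at most $2^{-j}$. By Borel--Cantelli and Fubini, almost surely, almost every $t\in J$ is within $h_j^{1-a'}$ of $U_j$ for all large $j$.

Fix $\delta>0$. By mass transference, the set of $t$ that are within $h_j^{1+\delta}$ of $U_j$ for infinitely many $j$ has dimension at least $(1-a')/(1+\delta)$. For such $t$, \eqref{crude} shows that $Z(t,h_j)\to z$ along those $j$. So this set lies in $\mathcal T$. Let $\delta\downarrow0$ and $a'\downarrow\beta$.
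\end{proof}

\begin{proof}[Proof of Theorems \ref{modulus}, \ref{lil} and \ref{fast}]
The first two follow from parts (a) and (b) of Theorem \ref{sets} and Lemma \ref{constants}. For the third, take $F=\{(x,w):|x|\ge\alpha\}$. By \eqref{crude}, the set in Theorem \ref{fast} is the set in part (c). By Lemma \ref{constants} and homogeneity, $\inf_FI_2=\alpha^3/2$.
\end{proof}

\end{document}
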